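# Minimax Entrywise Estimation of Eigenvectors Above, At and Below the Spectral Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading eigenvectors of a noisy low-rank matrix are the standard estimate of the signal eigenvectors, but their entrywise error grows with the coherence of the signal. Yan and Levin removed this dependence for strong rank-one signals that satisfy a gap condition. We drop the gap condition, remove their excess logarithmic factors, and allow every signal strength and every rank $r\le n/8$. Under Gaussian noise we prove a matching lower bound, which determines the minimax $\ell_{2,\infty}$ risk on their parameter space up to absolute constants. The risk has three regimes. With $\ell=(r+\log n)/n$, the worst case over coherence is of order $\ell^{1/2}$ a constant factor above the spectral threshold, $\ell^{1/3}$ at the threshold, and $\ell^{1/4}$ a constant factor below it. The upper bounds hold for symmetric subgaussian noise and, for bounded rank, are attained in polynomial time. At and above the threshold, the signal eigenvalues may be unknown and arbitrarily ill-conditioned.

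## 1 Introduction

Many procedures in statistics and machine learning read their answer from individual rows of an estimated eigenvector matrix. Clustering, ranking and network embedding are examples; see [2] for a survey. This paper asks how accurately those rows can be estimated by any method.

### 1.1 Entrywise estimation in low-rank matrix models

We observe
$$Y=U\Lambda U^\top+W\in\mathbb R^{n\times n},$$
where $U\in\mathbb R^{n\times r}$ has orthonormal columns and $\Lambda=\operatorname{diag}(\lambda_1^\star,\dots,\lambda^\star_r)$ with $|\lambda_1^\star|\ge\dots\ge|\lambda_r^\star|>0$. The loss is
$$d_{2,\infty}(\widehat U,U)=\min_{\Gamma\in\mathbb O_r}\|U-\widehat U\Gamma\|_{2,\infty},$$
written $d_\infty$ when $r=1$. The coherence of $U$ is $(n/r)\|U\|_{2,\infty}^2$. Throughout, $n\ge 8r$, and both $r$ and the noise level $\sigma$ are known.

**Assumption 1.** $W$ is a symmetric matrix. The entries $W_{ij}$, $i\le j$, are independent, symmetrically distributed and subgaussian with variance proxy $\nu$. The off-diagonal entries have variance $\sigma^2$.

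For $r=1$, Theorem 1 of Yan and Levin [1] gives an estimator with error $O(\sqrt\nu\,\log^{5/2}n/|\lambda^\star|)$, whatever the coherence. It requires $|\lambda^\star|\ge C\sqrt{\nu n\log n}$, an accurate estimate of $\lambda^\star$, and a gap in the magnitudes of the eigenvector's entries. They conjecture that the gap condition is unnecessary and that coherence can also be avoided in rank $r$.

The closest other results concern signals above the spectral threshold $\sigma\sqrt n$ of [3].

- Koltchinskii and Xia [4] showed that the bias of an empirical singular vector is essentially a scalar factor.
- Li, Cai, Poor and Chen [5] estimate this factor from the data. For Gaussian noise, $r=1$ and $|\lambda^\star|\ge C\sigma\sqrt n$, their Theorem 1 and a union bound already give the rate $\sigma\sqrt{\log n}/|\lambda^\star|$. For $r>1$ they need eigengaps.
- Isotropic local laws [6] control non-Gaussian noise near the threshold, with losses of $n^{o(1)}$.
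- Recent refinements treat the dependence on coherence [7], extreme values of the row errors [8], and heterogeneous noise [9].

We know of no earlier work that identifies the entrywise rate at or below the threshold.

For a signal level $\lambda>0$, put
$$\theta=\frac{\lambda}{\sigma\sqrt n},\qquad \ell=\frac{r+\log n}{n},\qquad
\eta=\begin{cases}\sqrt{\ell/(\theta^2-1)},&\theta>1+\ell^{1/3},\\[2pt] \ell^{1/3},&|\theta-1|\le \ell^{1/3},\\[2pt] \big(\ell(1-\theta^2)/\theta^2\big)^{1/4},&\theta<1-\ell^{1/3}.\end{cases}\tag{1}$$
Theorems 1 and 2 give estimators with error $O(\eta)$ for every $U$. For $\theta\ge2$, this is $\sigma\sqrt{r+\log n}/\lambda$. These theorems confirm both conjectures of [1], with different estimators from the ones proposed there.

### 1.2 Minimax lower bounds

Lower bounds under $d_{2,\infty}$ have mostly been deduced from bounds in the Frobenius or operator norm; see for instance [10]. Using metric entropy, Theorem 2 of [1] gives the lower bound
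$$\frac{\sigma\sqrt r}{\lambda}\wedge\sqrt{\frac{\mu r}{n\log(n/\mu)}}\tag{2}$$
for $\lambda\le c\sigma\sqrt n$ and coherence at most $\mu$, over a range of $\mu$. Whether (2) can be attained is left open there.

Theorem 3 shows that the true rate is $\eta\wedge\sqrt{\mu r/n}$, so in general it cannot. For $r=1$, $\mu=n/4$ and $\lambda=c\sigma\sqrt n$, the bound (2) is of order $n^{-1/2}$, while the minimax risk is of order $(\log n/n)^{1/4}$.

### 1.3 Notation and roadmap

Constants $C,c$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\nu/\sigma^2$. We write $\|\cdot\|$ for the Euclidean and operator norms, $Z_{i\cdot}$ for a row and $Z_{SS}$ for a principal submatrix. A *frame* is an $n\times r$ matrix with orthonormal columns. We normalize as follows:
$$H=\frac{Y}{\sigma\sqrt n}=U\Theta U^\top+X,\qquad P=UU^\top,\qquad a_V(y)=\|V^\top y\|,\qquad a=a_U .$$

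For $f:\mathbb R^n\to\mathbb R$, let $\mathsf N(f)^2=\sup\sum_jf(y_j)^2$. The supremum is over finite families with $\sum_jy_jy_j^\top\preceq\operatorname{diag}(p)$ for some probability vector $p$ with at most $12r$ nonzero entries. Then $\mathsf N$ is a seminorm, monotone in $|f|$, and
$$\mathsf N(\|Z^\top\cdot\|)\le\|Z\|_{2,\infty},\qquad |f(y)|\le \mathsf N(f)\|y\|_1 .\tag{3}$$
The second inequality holds when $f$ is *homogeneous*, meaning $f(cy)=|c|f(y)$, and $y$ has at most $12r$ nonzero entries. It follows from $yy^\top\preceq\|y\|_1\operatorname{diag}(|y_i|)$.

Section 2 treats rank one, Section 3 treats rank $r$, and Section 4 gives the lower bound. Section 5 lists limitations. The longer proofs are in the appendices.

## 2 Rank-one eigenvector estimation

Our approach is to estimate the lengths $a(y)=\|U^\top y\|$ first and then to recover $U$ from them. We describe the first step for general $r$.

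**Assumption 2.** One of the following holds.

- **(A)** $\theta\ge1-\ell^{1/3}$ and $|\lambda_r^\star|\ge\lambda$.
- **(B)** $\theta<1-\ell^{1/3}$ and $\Lambda=\lambda I_r$.

For $r=1$ and $\lambda=|\lambda^\star|$, this is no restriction, after replacing $Y$ by $-Y$ if necessary.

Fix a large constant $C_0$ and then a small constant $c_0$. For $\ell\le c_0$, set
$$s_0=C_0\ell^{1/3},\qquad s=2s_0\vee\frac{|\theta-1|}{2\vee(\theta+1)},\qquad b=1-s,\qquad b_t=b(1-t/2).$$
Let $(x_k,\widehat u_k)$ be the eigenpairs of $H$, in decreasing order of $|x_k|$. Let $m_k$ solve $m_k+1/m_k=x_k$ with $|m_k|\le1$.

In case (A), the input $\theta$ may be replaced by
$$\widehat\theta=\begin{cases}(1+1/|m_r|)/2,&1/|m_r|>1+2s_0,\\ 1-\ell^{1/3},&\text{otherwise.}\end{cases}\tag{4}$$

Three ranges are handled directly, in this order. We call them the *easy cases*.

1. If $\ell>c_0$, return $[\widehat u_1,\dots,\widehat u_r]$.
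2. If $\theta\ge2$, return the rescaled eigenvectors $\widehat u_k/\sqrt{1-(|m_k|\wedge b)^2}$, $k\le r$. This is a version of the correction in [4, 5].
3. If $\eta\ge1$, return $0$.

Outside the easy cases, we construct one estimate of $P$ for each scale $t$ in $\mathcal T=\{\eta,2\eta,\dots\}\cap(0,1]$. Let
$$R(m)=\big((1+m^2)I-mH\big)^{-1},\qquad D_b=\{m\in\mathbb C:|\operatorname{Re}m|+2|\operatorname{Im}m|\le b\},\qquad g_t(m)=\frac{m^2-b^2}{m^2-b_t^2},$$
and define
$$\widehat P_t=\begin{cases}\displaystyle\frac1{2\pi i}\oint_{\partial D_b}g_t(m)\,\frac{I-R(m)}{m}\,dm&\text{in case (A)},\\[10pt]\displaystyle\frac{1-\theta b_t}{\theta b_t}\,\big(R(b_t)-I\big)&\text{in case (B)}.\end{cases}$$
By residues, the integral equals
$$\frac{b^2-b_t^2}{2b_t^2}\big(R(b_t)+R(-b_t)-2I\big)+\sum_{|m_k|<b}\frac{g_t(m_k)}{1-m_k^2}\,\widehat u_k\widehat u_k^\top,\tag{5}$$
read by continuity if some $m_k=\pm b_t$. One eigendecomposition therefore yields every $\widehat P_t$.

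**Proposition 1.** Under Assumption 1, the following holds with probability $1-O(n^{-10})$, simultaneously for all $\theta$ that satisfy Assumption 2 and lie outside the easy cases. There is a homogeneous function $\varepsilon$ with $\varepsilon(y)\ge\eta\|y\|$ and $\mathsf N(\varepsilon)\lesssim\eta$ such that
$$|y^\top\widehat P_ty-a(y)^2|\le\varepsilon(y)\Big(t+\varepsilon(y)+\frac{a(y)^2}{t}\Big)\qquad\text{for all }t\in\mathcal T,\ \|y\|=1 .$$

The best scale is $t\approx a(y)$, which is unknown. In the spirit of Lepski's method [11], for unit $y$ we set
$$\widehat a(y)=\max\big(\{0\}\cup\{t\in\mathcal T:y^\top\widehat P_ty\ge t^2\}\big),$$
and we extend $\widehat a$ homogeneously.

**Lemma 1.** Let $\|y\|=1$, $a\in[0,1]$ and $\varepsilon\ge\eta$. If $|y^\top\widehat P_ty-a^2|\le\varepsilon(t+\varepsilon+a^2/t)$ for all $t\in\mathcal T$, then $|\widehat a(y)-a|\le10\varepsilon$.

*Proof.* If $t>a+3\varepsilon$, the error is at most $3\varepsilon t<t^2-a^2$. Hence $\widehat a(y)\le a+3\varepsilon$. If $a\ge10\varepsilon$, choose $t\in\mathcal T\cap[a-5\varepsilon,a-4\varepsilon]$. The error is then at most $4\varepsilon a\le a^2-t^2$, so $\widehat a(y)\ge t$. If $a<10\varepsilon$, the lower bound is trivial. ∎

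Together, Proposition 1 and Lemma 1 give
$$\mathsf N(\widehat a-a)\lesssim\eta.\tag{6}$$

> **Algorithm 1 (rank one).**
> *Input:* $Y$ and $\sigma$, and also $\lambda^\star$ in case (B).
> 1. In case (A), use $\widehat\theta$ in place of $\theta$. Handle the easy cases.
> 2. Choose $i$ maximizing $\widehat a(e_i)$.
> 3. Return $\widehat u$ with entries $\frac12\big(\widehat a(e_i+e_j)-\widehat a(e_i-e_j)\big)$, $j\in[n]$.

**Theorem 1.** Let Assumption 1 hold and let the signal be $\lambda^\star uu^\top$, for any unit vector $u$ and any $\lambda^\star\ne0$. Define $\eta$ by (1) with $\lambda=|\lambda^\star|$. Algorithm 1 runs in polynomial time, and with probability $1-O(n^{-10})$,
$$d_\infty(\widehat u,u)\le C\eta .$$

**Remark 1.** In the range covered by [1], the bound is $C\sigma\sqrt{\log n}/|\lambda^\star|$, smaller than theirs by a factor of order $\log^2n$. Our constant depends on $\nu/\sigma^2$. If $\nu$ is known, adding independent $N(0,\nu)$ noise makes this ratio at most $2$. This gives $C\sqrt{\nu\log n}/|\lambda^\star|$ with an absolute constant whenever $|\lambda^\star|\ge3\sqrt{\nu n}$.

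**Remark 2.** The eigenvalue input cannot be dropped throughout case (B). Under Gaussian noise, compare the signal $\lambda e_1e_1^\top$ with $\lambda(e_1+v)(e_1+v)^\top$, where $v$ is a normalized random sign vector on coordinates $2,\dots,n$. The $\chi^2$ divergence is
$$\mathbb E\exp\Big\{\frac{\lambda^2}{\sigma^2}\Big(q+\frac{q^2}2+\frac1{2(n-1)}\Big)\Big\}-1,$$
where $q$ is the inner product of two independent copies of $v$. It tends to zero if $\lambda=o(\sigma n^{1/4})$. The two eigenvectors are at distance at least $1-1/\sqrt2$, although $\eta\to0$ once $\lambda\gg\sigma\sqrt{\log n}$.

## 3 Rank-$r$ eigenspace estimation

The lengths $a(y)$ determine $U$ stably, with no loss in the rank.

**Lemma 2.** For all $U,V\in\mathbb R^{n\times r}$, we have $d_{2,\infty}(U,V)\le\sqrt{18}\,\mathsf N(a_U-a_V)$.

> **Algorithm 2 (rank $r$).**
> *Input:* $Y,\sigma,r,\lambda$.
> 1. Handle the easy cases.
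> 2. Return a frame $\widehat U$ minimizing $V\mapsto\mathsf N(a_V-\widehat a)$.

A minimizer exists because the objective is continuous, by (3).

**Theorem 2.** Let Assumptions 1 and 2 hold, and let $U$ be any frame.

1. Algorithm 2 satisfies $d_{2,\infty}(\widehat U,U)\le C\eta$, both in expectation and with probability $1-O(n^{-10})$.
2. In case (A), $\lambda$ need not be supplied. With the input $\widehat\theta$, the high-probability bound holds for $\lambda=|\lambda_r^\star|$.
3. There is an estimator, computable in time polynomial in $n$, whose error is at most $C\sqrt{r\wedge\log n}\;\eta$ with probability $1-O(n^{-10})$.

**Remark 3.** Case (A) involves no eigengap, condition number or sign condition. For $\theta\ge2$, Algorithm 2 is itself a single eigendecomposition.

## 4 Lower bounds under $\ell_{2,\infty}$ distance

As in [1], let $\Omega(\lambda,\mu,r)$ consist of the pairs $(\lambda I_r,U)$ where $U$ is a frame with $\|U\|_{2,\infty}\le\sqrt{\mu r/n}$.

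**Theorem 3.** Let $W_{ij}$, $i\le j$, be independent $N(0,\sigma^2)$. For all $n\ge8r$, all $2\le\mu\le n/r$ and all $\lambda>0$,
$$\inf_{\widehat U\in\mathbb R^{n\times r}}\ \sup_{\Omega(\lambda,\mu,r)}\mathbb E\,d_{2,\infty}(\widehat U,U)\ \asymp\ \eta\wedge\sqrt{\frac{\mu r}{n}},$$
with absolute constants.

The upper bound follows from Theorem 2 and the estimator $0$. For the lower bound, we hide a few large rows in an otherwise uniformly random frame. To compare two placements of these rows, we rotate the signal gradually along the block Lanczos basis of $H$. Block tridiagonalization of spiked matrices appears in [15]. The gradual rotation is borrowed from proofs of the Mermin–Wagner theorem [16].

## 5 Discussion, limitations and conclusion

Theorem 3 gives the minimax rate on the parameter space of [1] at every signal strength. Coherence enters the rate only through the trivial bound $\sqrt{\mu r/n}$.

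Several questions remain.

- For growing $r$ and $\theta<2$, our polynomial-time estimator may lose a factor $\sqrt{r\wedge\log n}$.
- Below the critical window, we treat only known, equal eigenvalues.
- The lower bound is for Gaussian noise, and we do not identify sharp constants.
- We assume a known, common noise variance, and we report no experiments.

## Appendix A. A local law without logarithmic loss

We use three published results.

**Edge bound** ([17], Section V.2). Let $X_k$ be the leading $k\times k$ block of $X$. Under Assumption 1, for $0<x\le1$,
$$\mathbb P\big(\|X_k\|\ge2\sqrt{k/n}\,(1+x)\big)\le Ck\exp(-ckx^{3/2}).$$

**Hanson–Wright inequality** [19]. Let $\xi$ have independent centered entries of subgaussian norm $O(n^{-1/2})$. With probability at least $1-2e^{-u}$,
$$|\xi^\top B\xi-\mathbb E\xi^\top B\xi|\lesssim(\|B\|_F\sqrt u+\|B\|u)/n .$$
The corresponding moment generating function bound gives Bernstein's inequality for martingales whose increments are conditionally of this form. Complex $B$ is split into real and imaginary parts.

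**Gaussian singular values** [19]. The singular values of an $N\times k$ standard Gaussian matrix, $N\ge k$, lie within $\sqrt k+x$ of $\sqrt N$ with probability at least $1-2e^{-x^2/2}$.

Define
$$G(m)=\big((1+m^2)I-mX\big)^{-1},\qquad\Delta(m)=G(m)-I,\qquad h=h(m)=1-|m| .$$
On $\partial D_b$, with $b<1$, we have $|m|\ge b/\sqrt5$ and
$$1-b+|\operatorname{Im}m|\le h\le1-b+2|\operatorname{Im}m|.$$
On $D_1$ we have $|1-m^2|\asymp h$.

**Lemma 3.** Let $\ell$ be any number in $[(\log n)/n,\,c]$. Fix at most $e^{3n\ell}$ subspaces of $\mathbb R^n$, each of dimension at most $4n\ell$. There is a constant $C_*$ such that, with probability $1-O(n^{-10})$, for all $m\in D_{1-C_*\ell^{1/3}}$,
$$\|G(m)\|\le2h^{-2},\qquad|x^\top\Delta(m)x'|\le C_*|m|\sqrt{\ell/h}$$
for all unit $x,x'$ lying in a common one of these subspaces. For real $m$, the matrix $G(m)$ is positive definite.

*Proof.* We reveal one row at a time while moving the spectral parameter. This is a discrete form of the method of characteristics; compare [18]. Let $s_*=C_1\ell^{1/3}$, with $C_1$ large.

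**Step 1: norms of minors.** With probability $1-O(n^{-10})$,
$$\|X_k\|\le2\sqrt{k/n}+\tfrac18\big(s_*\vee(1-k/n)\big)^2\qquad\text{for all }k\le n.\tag{7}$$
This follows from the edge bound for $k\ge10^{-4}n$, and from monotonicity of $\|X_k\|$ for smaller $k$.

Put $z_k=1/m+mk/n$ and $h_k=1-|m|^2k/n$. With $\tau=k/n$,
$$m(z_k-2\sqrt\tau\cos\varphi)=(1-\sqrt\tau me^{i\varphi})(1-\sqrt\tau me^{-i\varphi}).$$
So for $m\in D_{1-s_*}$, (7) implies that $F_k=(z_k-X_k)^{-1}$ satisfies $\|F_k\|\le8h_k^{-2}$. At $k=n$, the same identity gives the stated norm bound and positivity of $G(m)$.

**Step 2: setup.** Fix a unit vector $x$ and a point $m\in\partial D_{1-s_*}$ with $v=|\operatorname{Im}m|\ge s_*$. Then $v\le h\le3v$, $|m|\ge1/3$ and $|\operatorname{Im}z_k|=vh_k/|m|^2$. Comparison with an integral gives
$$\frac{|m|^2}{n}\sum_{j\le k}h_j^{-p}\le\frac{1.1}{p-1}\,h_k^{1-p},\qquad 3/2\le p\le5.\tag{8}$$
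Define
$$\tau_k=\tfrac1n\operatorname{tr}(F_k-mI),\qquad\gamma_k=x_{[k]}^\top(F_k-mI)x_{[k]} .$$
Stop at the first $k$ at which (7) fails, $|\tau_k|>C_2\ell/h_k^2$, or $|\gamma_k|>v$. We choose $C_2$ large, and then $C_1$ large in terms of $C_2$. Implicit constants in Steps 2–4 depend on neither. Each concentration bound in these steps fails with probability $O(e^{-40n\ell})$.

Consider a step $k$ up to and including the stopping time. Let $F=(z_k-X_{k-1})^{-1}$, let $\xi$ be the new off-diagonal column, and write $\bar x=x_{[k-1]}$. We have $F-F_{k-1}=-\frac mnFF_{k-1}$, and $nh_k^2$ is large. The identity $\|F_{k-1}y\|^2=|\operatorname{Im}y^\top F_{k-1}y|/|\operatorname{Im}z_{k-1}|$, for real $y$, therefore gives
$$\|F\|\lesssim h_k^{-2},\qquad\|F\bar x\|^2\lesssim h_k^{-1},\qquad1+\tfrac1n\|F\|_F^2\le1.1/h_k .$$

The Schur complement formula reads
$$F_k=(F\oplus0)+d_k\binom{F\xi}{1}\binom{F\xi}{1}^{\!\top},\qquad d_k^{-1}=z_k-X_{kk}-\xi^\top F\xi .$$
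Put
$$\zeta_k=X_{kk}+\xi^\top F\xi-\tfrac1n\operatorname{tr}F,\qquad\zeta_k'=\xi^\top F^2\xi-\tfrac1n\operatorname{tr}F^2.$$
By Hanson–Wright, $|\zeta_k|\lesssim\sqrt{\ell/h_k}$ and $|\zeta_k'|\lesssim\sqrt{\ell/h_k^5}$. Also $|\tau_{k-1}|\le\sqrt{\ell/h_k}$. Since $d_k^{-1}=1/m-\tau_{k-1}-\zeta_k+O(1/(nh_k))$,
$$d_k-m=m^2(\tau_{k-1}+\zeta_k)+O(\ell/h_k)=O\big(\sqrt{\ell/h_k}\big).$$

**Step 3: the trace.** Let $c_k=1+\frac1n\operatorname{tr}F^2$, so that $|c_k|\le1.1/h_k$. Then
$$\begin{aligned}n(\tau_k-\tau_{k-1})&=d_k(1+\xi^\top F^2\xi)-m-\tfrac mn\operatorname{tr}FF_{k-1}\\&=m^2c_k\tau_{k-1}+(m^2c_k\zeta_k+m\zeta_k')+O(\ell/h_k^3).\end{aligned}$$
Divide by $n$ and sum, using (8).

- The first term contributes at most $\frac23C_2\ell/h_k^2$.
- The second is a martingale whose variance proxy and subexponential scale are both $O(n^{-2}h_k^{-4})$. It contributes $O(\ell/h_k^2)$.
- The third contributes $O(\ell/h_k^2)$.

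For large $C_2$, therefore, $|\tau_k|\le C_2\ell/h_k^2$.

**Step 4: the quadratic form.** Let $\chi_k=x_k+\xi^\top F\bar x$. Then
$$\gamma_k-\gamma_{k-1}=(d_k-m)\chi_k^2+m\big(\chi_k^2-\mathbb E_{k-1}\chi_k^2\big)+O(n^{-2}h_k^{-3}).$$
The variable $\xi^\top F\bar x$ is conditionally subgaussian with variance proxy $O(1/(nh_k))$. The middle terms thus form a martingale with variance proxy and scale $O(1/(nh))$, which contributes $O(\sqrt{\ell/h})$.

The first term is $O\big(\sqrt{\ell/h_k}\,(x_k^2+|\xi^\top F\bar x|^2)\big)$. The conditional means of these bounds sum to $O(\sqrt{\ell/h})$ by (8), and their fluctuations obey the martingale bound just given. The last terms sum to $O(1/(nh^2))$.

Hence $|\gamma_k|\lesssim\sqrt{\ell/h}$, which is less than $v$ for large $C_1$. On (7), the process therefore never stops, and $|x^\top\Delta(m)x|=|\gamma_n/m|\lesssim\sqrt{\ell/h}$.

**Step 5: uniformity.** Take a union bound over $1/4$-nets of the unit spheres of the subspaces, and over an $n^{-3}$-net of these values of $m$. Since $\Delta$ is $O(h^{-4})$-Lipschitz, the bound extends to all of them.

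Now let $m\in\partial D_{1-s_*}$ have $|\operatorname{Im}m|<s_*$. Let $m'$ be the nearest boundary point with $|\operatorname{Im}m'|=s_*$, and let $z,z'$ be the corresponding values of $z_n$. Then $|z-z'|\lesssim s_*^2$, $\|(z-X)^{-1}\|\lesssim s_*^{-2}$ and $\|(z'-X)^{-1}x\|^2\lesssim1/s_*$. Two applications of the resolvent identity give $|x^\top\Delta(m)x|\lesssim s_*$. This is at most $C\sqrt{\ell/h}$, where $C$ now depends on $C_1$.

Finally, apply the maximum principle to $\sqrt{1-m^2}\,x^\top\Delta(m)x/m$, which is analytic on $D_{1-s_*}$, and polarize. ∎

From now on, we apply Lemma 3 to the subspaces $\operatorname{span}(U,e_i)$, $i\in[n]$, and take $C_0$ large in terms of $C_*$. Put
$$A(m)=(1-m^2)G(m)^2=\frac{d}{dm}\big(mG(m)\big).$$
Cauchy's estimate, on discs of radius $s_0/3$ and $h/5$ respectively, gives
$$\|U^\top A(m)U-I\|\le\tfrac12\qquad\text{for }m\in D_{1-2s_0},\tag{9}$$
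$$\|U^\top(A(m)-I)e_i\|+|A(m)_{ii}-1|\lesssim\sqrt{\ell/h^3}\qquad\text{for real }|m|\le1-2s_0.\tag{10}$$

## Appendix B. Uniform bounds for sparse vectors

The next lemma is what gives $r+\log n$ in place of $r\log n$.

**Lemma 4.** With probability $1-O(n^{-10})$, for each $s\in[2s_0,1/2]$ there is a homogeneous $\varepsilon_0$ with $\mathsf N(\varepsilon_0)\lesssim\sqrt{\ell/s}$ such that, for all real $m$ with $1/4\le|m|\le1-s$,
$$\|U^\top\Delta(m)y\|\le\varepsilon_0(y),\qquad|y^\top\Delta(m)y|\le\varepsilon_0(y)\|y\|+\varepsilon_0(y)^2/h .$$

*Proof.* **Step 1: principal blocks.** Fix a real $m$ with $|m|\le1-2s_0$ and a set $S$ of size $k\le12r$. Put $\omega=\sqrt{k\ell/h^3}$. Call a $k\times k$ matrix $E$ *small* if
$$|\operatorname{tr}BE|\lesssim\omega\|B\|_F+\omega^2\|B\|\qquad\text{for all }B.$$
Smallness is preserved by sums and by multiplication by matrices of bounded norm.

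Let $\Xi=X_{S^cS}$, and let $G^{(S)},A^{(S)}$ be built from $X_{S^cS^c}$. Schur complements give
$$E:=I-(G_{SS})^{-1}=mX_{SS}+m^2(\Xi^\top G^{(S)}\Xi-I),$$
$$A_{SS}=G_{SS}\big[I+m^2(\Xi^\top A^{(S)}\Xi-I)\big]G_{SS}.$$
By interlacing, Lemma 3 and (10), both $M=G^{(S)}$ and $M=A^{(S)}$ satisfy
$$0\preceq M\preceq Ch^{-3}I,\qquad|\tfrac1n\operatorname{tr}M-1|\lesssim\sqrt{\ell/h^3},\qquad\|M\|_F^2\lesssim n\|M\|.$$
These properties depend only on $X_{S^cS^c}$, so we may condition on that block.

Apply Hanson–Wright to $B\otimes M$ with $u=Ckn\ell$. Let $B$ range over a $1/2$-net, of size at most $5^{k^2}$, of the unit ball of the norm $\omega\|B\|_F+\omega^2\|B\|$. It follows that $\Xi^\top M\Xi-I$ is small. A subgaussian bound shows that $X_{SS}$ is small as well. This choice of $u$ allows a union bound over all $S$ and an $n^{-4}$-net of $m$.

Next apply Hanson–Wright with rank-one $B$, $M=G^{(S)}$ and $u=Cn\ell\log(1/\ell)$. This $u$ also covers all $S$, because $\sum_{k\le12r}\binom nk\le(en/12r)^{12r}$. We obtain
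$$\|E\|\lesssim\sqrt{\ell/h^3}+\sqrt{u/(nh^2)}+u/(nh^2).$$
So $\|E\|\le1/2$ for $C_0$ large and $c_0$ small. Thus $\|G_{SS}\|\le2$, and $G_{SS}-I=G_{SS}E$ is small. It follows that $A_{SS}-I$ is small. By Lipschitz continuity, this holds for all $m$.

Take $B=(A_{SS}-I)(A_{SS}+I)^{-1}$ and $\Phi_S=\operatorname{tr}B(A_{SS}-I)$. Since $\|B\|\le1$ and $\|B\|_F^2\le\Phi_S$, smallness gives $\Phi_S\lesssim\omega\sqrt{\Phi_S}+\omega^2$. Hence
$$\Phi_S\lesssim|S|\,\ell/h^3.\tag{11}$$

**Step 2: weights.** Let $\beta_m(y)=\big|\sqrt{y^\top A(m)y}-\|y\|\big|$. Take $p$ as in the definition of $\mathsf N$, and order its support $S$ by decreasing weight. Write $(A_{SS}+I)/2=TT^\top$ with $T$ the lower triangular Cholesky factor.

The leading $j\times j$ block $T_j$ is the Cholesky factor for the set $S_j$ of the first $j$ indices. Using $2x\ge2+\log x^2$ and $x-1-\log x\le(x-1)^2/x$,
$$\|T_j-I\|_F^2\le\operatorname{tr}T_jT_j^\top-j-\log\det T_jT_j^\top\le\Phi_{S_j}/2 .$$
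Summation by parts and (11) give $\sum_ip_i\|(T-I)_{i\cdot}\|^2\lesssim\ell/h^3$.

For $x\ge0$ we have $|x-1|\le4\big|\sqrt{(1+x^2)/2}-1\big|$. Hence $\beta_m(y)\le4\|(T-I)^\top y\|$ for $y$ supported on $S$. Therefore $\mathsf N(\beta_m)^2\lesssim\ell/h^3$.

**Step 3: integration.** We have $m\Delta(m)=\int_0^m(A(x)-I)\,dx$ and $|y^\top(A(x)-I)y|\le2\|y\|\beta_x(y)+\beta_x(y)^2$. Both claimed inequalities therefore hold with
$$\varepsilon_0(y)=8\int_{-b}^b\big(\beta_x(y)+\|U^\top(A(x)-I)y\|\big)dx+2\Big(\int_{-b}^bh(x)\beta_x(y)^2dx\Big)^{1/2},$$
where $b=1-s$. Step 2, (3) and (10) give $\mathsf N(\varepsilon_0)\lesssim\sqrt{\ell/s}$. ∎

## Appendix C. Proof of Proposition 1

We work on the events of Lemmas 3 and 4, which do not involve the input $\theta$. Define
$$K=(mU^\top GU-\Theta^{-1})^{-1},\qquad K_0=(mI-\Theta^{-1})^{-1}.$$
The Woodbury identity gives
$$\frac{I-R(m)}m=-\frac{\Delta}{m}+GUKU^\top G,\qquad K-K_0=-K(mU^\top\Delta U)K_0.\tag{12}$$
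Let $y$ be a unit vector, and write $a=a(y)$ and $\zeta_m(y)=\|U^\top\Delta(m)y\|$. By Lemma 3 and (3), $\mathsf N(\zeta_m)\lesssim|m|\sqrt{\ell/h}$.

### C.1 Case (A)

Here $\eta\asymp b\sqrt{\ell/s}$, and $\eta\asymp s$ when $s=2s_0$. For $p\in[3/2,5/2]$ we have $\oint_{\partial D_b}h^{-p}|dm|\lesssim bs^{1-p}$.

Call $m\in\partial D_b$ *regular* if $s>2s_0$ or $|\operatorname{Im}m|\ge s$. When $s>2s_0$, we have $b-1/\theta=s/\theta\ge bs/2$. So a regular point is at distance at least $cbh$ from the spectrum of $\Theta^{-1}$, with $c$ absolute. Since $\|mU^\top\Delta U\|\le C_*b^2\sqrt{\ell/h}\le cbh/2$, regular points satisfy
$$\|K\|\lesssim\frac1{bh},\qquad\|K-K_0\|\lesssim\sqrt{\ell/h^5}.\tag{13}$$

At the other points, $h\asymp s\asymp\eta$. By (9), the imaginary part of $mU^\top GU$ is definite, with all eigenvalues at least $|\operatorname{Im}m|/2$ in modulus. Hence $\|K\|+\|K_0\|\le3/|\operatorname{Im}m|$.

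For $\theta<2$ we have $b\asymp1$, and $|g_t|\lesssim1\wedge(|\operatorname{Im}m|/t)$ on $\partial D_b$. As $t\ge\eta$, every point of the contour satisfies
$$|g_t|\|K\|\lesssim\frac1{bh},\qquad|g_t|\|K-K_0\|\lesssim\frac1t\sqrt{\ell/h^3}.$$

Substitute (12) into the definition of $\widehat P_t$, and write $U^\top Gy=U^\top y+U^\top\Delta y$. There are four contributions to $y^\top\widehat P_ty$.

1. **The term $UK_0U^\top$.** Since $g_t(\infty)=1$, the integral $\frac1{2\pi i}\oint g_t(m)(m-x)^{-1}dm$ equals $1$ for real $|x|<b$, and $1-g_t(x)$ otherwise. An eigenvalue $x$ of $\Theta^{-1}$ can have $|x|\ge b$ only if $s=2s_0$, and then $|g_t(x)|\lesssim s/t$. This term is $a^2+O(\eta a^2/t)$.

2. **The term $U(K-K_0)U^\top$.** It is $O(\eta a^2/t)$.

3. **The terms containing $U^\top\Delta y$.** They are $O(a\varepsilon_1+\varepsilon_1^2)$, where
$$\varepsilon_1(y)=\oint\frac{\zeta_m(y)}{bh}|dm|+\Big(\oint\frac{\zeta_m(y)^2}{bh}|dm|\Big)^{1/2},\qquad\mathsf N(\varepsilon_1)\lesssim\eta .$$

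4. **The term $-\Delta/m$.** It is analytic on $D_b$, so it contributes $\frac{b^2-b_t^2}{2b_t^2}\,y^\top(\Delta(b_t)+\Delta(-b_t))y$. By Lemma 4 and $h(b_t)\gtrsim t$, this is $O(t\varepsilon_0+\varepsilon_0^2)$.

Since $a\le t+a^2/t$, the proposition holds with $\varepsilon=C(\varepsilon_0+\varepsilon_1+\eta\|\cdot\|)$.

### C.2 Case (B)

Here $\eta^2\asymp\sqrt{\ell s}/\theta$ and $\sqrt{\ell/s}\lesssim\eta$. At $m=b_t$ we have $h\asymp s+t$ and $h\le1-\theta m\le3h$. By (12),
$$\widehat P_t=\frac{1-\theta m}{\theta m}\Delta+GU(K_0^{-1}K)U^\top G,\qquad\|K_0^{-1}K-I\|\lesssim\sqrt{\ell/h^3}\lesssim1\wedge\frac\eta t .$$
Also $h/\theta\lesssim t+s/\theta$, because $s\ge1/4$ whenever $\theta\le1/2$. Lemma 4 now gives
$$|y^\top\widehat P_ty-a^2|\lesssim\varepsilon_0(t+a)+\frac{\eta a^2}t+\varepsilon_2^2,\qquad\varepsilon_2(y)^2=\frac{s\,\varepsilon_0(y)\|y\|+\varepsilon_0(y)^2}{\theta}.$$
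By Cauchy–Schwarz, $\mathsf N(\varepsilon_2)^2\lesssim(\sqrt{\ell s}+\ell/s)/\theta\lesssim\eta^2$. Take $\varepsilon=C(\varepsilon_0+\varepsilon_2+\eta\|\cdot\|)$. ∎

## Appendix D. Proofs of Lemma 2 and Theorems 1 and 2

### D.1 Proof of Lemma 2

Write $\mathsf N=\mathsf N(a_U-a_V)$. For a probability vector $p$, let
$$L(p)=\min_{\Gamma\in\mathbb O_r}\sum_ip_i\|U_{i\cdot}-V_{i\cdot}\Gamma\|^2 .$$

**Sparse weights.** We use the argument of Fuchs and Caves [12]. Put $D=\operatorname{diag}(p)$, $S_1=D^{1/2}UU^\top D^{1/2}$ and $S_2=D^{1/2}VV^\top D^{1/2}$. Then
$$L(p)=\operatorname{tr}S_1+\operatorname{tr}S_2-2\operatorname{tr}(S_1^{1/2}S_2S_1^{1/2})^{1/2}.$$
For positive definite $S_1,S_2$, set $T=S_1^{-1/2}(S_1^{1/2}S_2S_1^{1/2})^{1/2}S_1^{-1/2}$, so that $S_2=TS_1T$. In an orthonormal eigenbasis $(x_j)$ of $T$, the displayed expression equals
$$\sum_j\Big(\sqrt{x_j^\top S_1x_j}-\sqrt{x_j^\top S_2x_j}\Big)^2.$$
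By regularization and compactness, such a basis also exists in the singular case. The vectors $y_j=D^{1/2}x_j$ satisfy $\sum_jy_jy_j^\top=D$. So $L(p)\le\mathsf N^2$ whenever $p$ has at most $12r$ nonzero entries.

**All weights.** By [13], any vectors $v_i\in\mathbb R^d$ admit weights $w_i\ge0$, at most $4d$ of them nonzero, with
$$\sum v_iv_i^\top\preceq\sum w_iv_iv_i^\top\preceq9\sum v_iv_i^\top.$$
Apply this to $v_i=\sqrt{p_i}\,(U_{i\cdot},V_{i\cdot},1)\in\mathbb R^{2r+1}$. The new weights $w_ip_i$ have total mass at most $9$ and at most $12r$ nonzero entries. Hence $L(p)\le9\mathsf N^2$ for every $p$.

**One rotation for all rows.** The functions $f_i(\Gamma)=\|U_{i\cdot}\|^2+\|V_{i\cdot}\|^2-2\langle U_{i\cdot},V_{i\cdot}\Gamma\rangle$ are affine. By the minimax theorem, some $\Gamma$ with $\|\Gamma\|\le1$ has $\max_if_i(\Gamma)\le9\mathsf N^2$. Write $\Gamma=SO$ with $0\preceq S\preceq I$ and $O$ orthogonal. Since $I-S^2\succeq(I-S)^2$,
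$$f_i(\Gamma)\ge\|U_{i\cdot}-V_{i\cdot}SO\|^2+\|V_{i\cdot}(I-S)\|^2\ge\tfrac12\|U_{i\cdot}-V_{i\cdot}O\|^2 .\qquad∎$$

### D.2 Locating the outliers

Let $\theta_r=|\lambda_r^\star|/(\sigma\sqrt n)$. Take $w\ge1+2s_0$ and $m=1/w$. By Schur complements and positivity of $G(\pm m)$, the number of eigenvalues of $\pm H$ above $w+1/w$ equals the number of negative eigenvalues of
$$(U^\top G(\pm m)U)^{-1}\mp m\Theta .$$
By Lemma 3, the first matrix is within $h/2$ of $I$. So the number of $k$ with $|x_k|>w+1/w$ is

- exactly $r$ if $\theta_r-1>\frac32(w-1)$;
- less than $r$ if $\theta_r-1<\frac12(w-1)$.

Write $\widehat w=1/|m_r|$. If $\widehat w>1+2s_0$, then $\frac12(\widehat w-1)\le\theta_r-1\le\frac32(\widehat w-1)$. Otherwise $\theta_r\le1+3s_0$. In case (A), the input (4) therefore satisfies Assumption 2, and the values of $\eta$ at $\widehat\theta$ and at $\theta_r$ are comparable.

### D.3 The easy cases

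The Davis–Kahan theorem bounds the error of $[\widehat u_1,\dots,\widehat u_r]$ by $C(1\wedge\|X\|/\theta)$. Since $\|X\|$ has bounded mean and subgaussian tails at scale $n^{-1/2}$, this settles the case $\ell>c_0$. The case $\eta\ge1$ is trivial.

Let $\theta\ge2$. Apply D.2 with $w=1/b=(\theta+1)/2$: exactly $r$ of the $m_k$ lie in $(-b,b)$. By (5), $\widehat U\widehat U^\top$ is the contour integral with $g_0\equiv1$.

All points of the contour are regular, and the term $\Delta/m$ integrates to zero. From (13), for unit $y$,
$$|a_{\widehat U}(y)^2-a^2|\lesssim a\varepsilon_1+\varepsilon_1^2+\eta a^2 .$$
Thus $|a_{\widehat U}-a|\lesssim\varepsilon_1+\eta\|\cdot\|$, and Lemma 2 gives error $O(\eta)$.

Off the good event, the error is $O((1+\|X\|)/\theta)$ by Davis–Kahan. So the bound also holds in expectation.

### D.4 Proof of Theorem 1

By D.2 and D.3, we may assume that we are outside the easy cases. By (3) and (6), $|\widehat a(y)-|u^\top y||\lesssim\eta$ for $y=e_j$ and $y=e_i\pm e_j$. In particular, the chosen index satisfies $|u_i|\ge\|u\|_\infty-C\eta$. Now
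$$\tfrac12\big(|u_i+u_j|-|u_i-u_j|\big)=\operatorname{sgn}(u_iu_j)\,(|u_i|\wedge|u_j|),$$
which is within $C\eta$ of $\pm u_j$, with one sign for all $j$. The running time is polynomial because $|\mathcal T|\lesssim\sqrt n$. ∎

### D.5 Proof of Theorem 2

**Parts 1 and 2.** Outside the easy cases, minimality and (6) give
$$\mathsf N(a_{\widehat U}-a)\le2\mathsf N(\widehat a-a)\lesssim\eta.$$
Now apply Lemma 2. The error is always at most $2$, and $\eta\gtrsim n^{-1/2}$, so the bound holds in expectation too. Part 2 follows from D.2.

**Part 3.** Replace $\ell$ throughout by $\ell'=r(1+\log n)/n$. Assumption 2 remains valid, and $\eta$ grows by a factor $O(\sqrt{\ell'/\ell})=O(\sqrt{r\wedge\log n})$. If $\ell'>c_0$, the leading eigenvectors suffice, since the original $\eta$ is at least $c\sqrt\ell/(1\vee\theta)$. The other easy cases are unchanged.

Lemma 3 now applies to all the subspaces $\operatorname{span}(U,e_i:i\in S)$ with $|S|\le2r+1$. For $y$ supported on such a set, it gives $\zeta_m(y)\lesssim\sqrt{\ell'/h}\,\|y\|$, and it gives the inequalities of Lemma 4 with $\varepsilon_0(y)=C\sqrt{\ell'/s}\,\|y\|$. Appendix C therefore yields $\varepsilon(y)\lesssim\eta\|y\|$ for these $y$.

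*Local estimates.* Let $\gamma=C\eta$, with $C$ large. For $|S|\le2r+1$, consider the semidefinite feasibility problem
$$0\preceq Q\preceq I,\qquad\pm\big((\widehat P_t)_{SS}-Q\big)\preceq\gamma(tI+Q/t)\quad(t\in\mathcal T).$$
The matrix $P_{SS}$ is feasible, with slack in the second set of constraints. Applying Lemma 1 to both $Q$ and $P_{SS}$ shows that every solution satisfies
$$\big|\sqrt{y^\top Qy}-a(y)\big|\le20\gamma\|y\|\qquad\text{for }y\text{ supported on }S.\tag{14}$$
With $\varrho=1000\gamma$, the quadratic forms $I+Q/\varrho^2$ and $I+P_{SS}/\varrho^2$ agree within a factor $1.1$.

*Choosing anchor rows.* We use determinant local search, as in [14]. Let $\mathcal V(S)=\det(I+P_{SS}/\varrho^2)$. For $i\notin S$, set
$$\kappa(i\mid S)=\frac{\mathcal V(S\cup i)}{\mathcal V(S)}=\min_{\operatorname{supp}c\subseteq S}\big\{\|e_i-c\|^2+\varrho^{-2}a(e_i-c)^2\big\}.$$
The local estimates give $\kappa$ within a factor $1.1$.

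Start from any $S$ of size $2r$. While some $i$ has estimated $\kappa(i\mid S)>4$, put $T=S\cup i$, and remove the $j\in T$ with the least estimated $\kappa(j\mid T\setminus j)$. Since
$$\sum_{j\in T}\kappa(j\mid T\setminus j)^{-1}=\operatorname{tr}(I+P_{TT}/\varrho^2)^{-1}\ge r+1,$$
some $j$ has $\kappa\le2$. Each swap therefore multiplies $\mathcal V$ by at least $3/2$. As $1\le\mathcal V\le(1+\varrho^{-2})^r$, the search ends after $O(r\log n)$ swaps.

*Reconstruction.* At termination, the estimated minimizers $c$ form the rows of a matrix $Z\in\mathbb R^{n\times S}$, where we take $c=e_i$ for $i\in S$. It satisfies
$$\|Z\|_{2,\infty}\le3,\qquad\|U-ZU_{S\cdot}\|_{2,\infty}\le3\varrho.$$
Let $VV^\top$ be the best rank-$r$ approximation of the solution $Q$ for $S$, and return $ZV$.

By (14), the $(r+1)$-th eigenvalue of $Q$ is $O(\gamma^2)$. Hence $|a_{ZV}(y)-a_{ZU_{S\cdot}}(y)|\lesssim\gamma\|Z^\top y\|$ for all $y$. Lemma 2 and (3) give $d_{2,\infty}(ZV,U)\lesssim\gamma$. ∎

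## Appendix E. Proof of Theorem 3

Write $\rho=\sqrt{\mu r/n}$. Let $\psi$ be a small absolute constant, to be fixed below.

### E.1 Technical lemmas

Let $F_0=[e_1,\dots,e_r]$. For a frame $B$ orthogonal to $F_0$, put $F_B=\cos\psi\,F_0+\sin\psi\,B$.

**Lemma 5.** There is a set $\mathcal B$ of frames, each supported on $r$ of the rows $r+1,\dots,\lfloor n/2\rfloor$, such that $|\mathcal B|\ge3$, $\log|\mathcal B|\gtrsim rn\ell$, and $d_{2,\infty}(F_B,F_{B'})\ge\frac12\sin\psi$ for distinct $B,B'\in\mathcal B$.

*Proof.* Write an $r\times r$ standard Gaussian matrix in polar form $OS$. Here $O$ is Haar and independent of $S$, and $\mathbb ES=\beta I$ with $\beta\gtrsim\sqrt r$. Jensen's inequality gives $\mathbb Ee^{x\beta\operatorname{tr}O}\le e^{x^2r/2}$, so $\mathbb P(\operatorname{tr}O\ge r/2)\le e^{-cr^2}$. A maximal $\sqrt r$-separated subset of $\mathbb O_r$ in Frobenius norm thus has at least $e^{cr^2}$ elements.

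Place each such element on each possible support. There are at least $3r\vee(n/4)$ available rows, which gives the stated cardinality.

If two supports differ, some row has norm $\sin\psi$ in one frame and $0$ in the other. If they agree, then for every $\Gamma\in\mathbb O_r$,
$$\|F_B-F_{B'}\Gamma\|_F^2\ge\sin^2\psi\,\big(\|I-\Gamma\|_F^2+\|B-B'\Gamma\|_F^2\big)\ge\tfrac r2\sin^2\psi .$$
Only $2r$ rows contribute, and the claim follows. ∎

For $\delta\le1$, let $\pi_B$ be the law of $U=\delta F_B+\sqrt{1-\delta^2}\,V$, where $V$ is a uniform frame orthogonal to $F_B$. Let $\mathbb P_B$ be the law of $H=\theta UU^\top+X$ when $U\sim\pi_B$ and $X$ is GOE, with off-diagonal variance $1/n$ and diagonal variance $2/n$. Define $\pi_0$ and $\mathbb P_0$ in the same way from $F_0$.

**Lemma 6.** If $\theta\le2$, $\ell\le c$ and $\delta\le\eta\wedge1$, then $\operatorname{KL}(\mathbb P_B\|\mathbb P_0)\le C\psi\,rn\ell$, with $C$ absolute.

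*Proof.* **Step 1: a variational bound.** Up to terms free of $U$, the log-likelihood is $\mathcal L(U)=\frac{n\theta}2\operatorname{tr}U^\top HU$. Let $\mathcal O=\mathcal O(H)$ be any orthogonal matrix with $\mathcal OF_B=F_0$. For each $H$, it maps $\pi_B$ to $\pi_0$. Therefore
$$\frac{d\mathbb P_0}{d\mathbb P_B}=\mathbb E_B\big[e^{\mathcal L(\mathcal OU)-\mathcal L(U)}\mid H\big],$$
and Jensen's inequality gives
$$\operatorname{KL}(\mathbb P_B\|\mathbb P_0)\le\frac{n\theta}2\,\mathbb E_B\operatorname{tr}U^\top(H-\mathcal O^\top H\mathcal O)U.\tag{15}$$

**Step 2: the rotation.** Put $Q_0=[F_0,B]$. Let $\Pi_j$ be the projection onto the orthogonal complement of $Q_0,\dots,Q_j$. Define $Q_{j+1}$ by the polar decomposition
$$C_j:=\Pi_jHQ_j=Q_{j+1}T_j.$$
In these blocks of size $2r$, the matrix $H$ is block tridiagonal, with diagonal blocks $H_j=Q_j^\top HQ_j$ and off-diagonal blocks $T_j$.

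Fix an integer $J\le2\ell^{-1/3}$. With $\varphi_j=\psi(1-j/J)$, define
$$O_j=\begin{pmatrix}\cos\varphi_j\,I_r&\sin\varphi_j\,I_r\\-\sin\varphi_j\,I_r&\cos\varphi_j\,I_r\end{pmatrix},\qquad\mathcal O=\sum_{j<J}Q_jO_jQ_j^\top+\Pi_{J-1}.$$
Then $\mathcal OF_B=F_0$ and $O_J=I$. With $A_j=Q_j^\top U$, the trace in (15) equals
$$\sum_{j<J}\Big[\operatorname{tr}A_j^\top(H_j-O_j^\top H_jO_j)A_j+2\operatorname{tr}A_{j+1}^\top(T_j-O_{j+1}^\top T_jO_j)A_j\Big].\tag{16}$$

Let $\mathcal F_j=\sigma(U,XQ_0,\dots,XQ_{j-1})$ and $V_j=\Pi_jU$. Given $\mathcal F_j$, the compression of $X$ to the complement of $Q_0,\dots,Q_{j-1}$ is again GOE. Hence
$$\mathbb E[H_j\mid\mathcal F_j]=\theta A_jA_j^\top,\qquad C_j=\theta V_jA_j^\top+N_j,$$
where $N_j$ has independent $N(0,1/n)$ entries in an orthonormal basis of the range of $\Pi_j$.

**Step 3: moment bounds.** Use the norm $\|M\|_{(4)}=(r^{-1}\mathbb E\operatorname{tr}(M^\top M)^2)^{1/4}$. Put $\alpha_j=\|A_j\|_{(4)}$ and $\beta_j=\theta\alpha_j+\sqrt\ell$.

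Split $C_j$ into its component $C'$ in an $\mathcal F_j$-measurable $r$-dimensional space containing the range of $V_j$, and the remaining component $C''$. The latter is pure noise, independent of $\mathcal F_j$ and $C'$. Set
$$Z=T_jA_{j+1}=C_j^\top V_j=\theta A_jV_j^\top V_j+N_j^\top V_j,\qquad E=T_j-I .$$
The matrix $Z$ depends only on $\mathcal F_j$ and $C'$. Since $Jr/n\lesssim\sqrt\ell$, the Gaussian singular value bound and Mirsky's inequality give
$$\|C'\|_{(4)}+\|Z\|_{(4)}+\|E\|_{(4)}\lesssim\beta_j .$$

When $\|Z\|_{(4)}^4$ is expanded, the terms odd in $N_j$ vanish. Hölder's inequality then gives $\|Z\|_{(4)}^2\le\theta^2\alpha_j^2+C\ell$.

Except with probability $O(n^{-8})$, we have $T_j\succeq(1-C\sqrt\ell)I$, because $T_j^2\succeq C''^\top C''$. Also $\|A_{j+1}\|\le1$ always. Hence
$$\alpha_{j+1}^2\le(1+C\sqrt\ell)\theta^2\alpha_j^2+C\ell .$$
In particular, $\alpha_{j+1}\lesssim\beta_j$. Since $\alpha_0\le\delta+C\sqrt\ell\lesssim\eta$ and $J\sqrt\ell\lesssim1$,
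$$\alpha_j^2\lesssim\theta^{2j}\eta^2+\ell\sum_{i<j}\theta^{2i},\qquad j\le J.\tag{17}$$

**Step 4: the cost of one block.** The first trace in (16) has expectation
$$\tfrac\theta2\,\mathbb E\|A_jA_j^\top-O_j^\top A_jA_j^\top O_j\|_F^2\le2\theta\psi^2r\alpha_j^4 .$$
The second trace equals
$$\operatorname{tr}Z^\top(I-O_{j+1}^\top O_j)A_j-\operatorname{tr}A_{j+1}^\top[O_{j+1}^\top,T_j]O_jA_j.\tag{18}$$

We have $\mathbb E[Z\mid\mathcal F_j]=\theta A_jV_j^\top V_j$. So only the symmetric part $(1-\cos(\psi/J))I$ of $I-O_{j+1}^\top O_j$ contributes to the first term of (18). Its expectation is at most $\theta\psi^2r\alpha_j^2/(2J^2)$.

For the commutator term, use $A_{j+1}=Z-EA_{j+1}$ and $2E=T_j^2-I-E^2$. That trace becomes
$$\tfrac12\operatorname{tr}Z^\top\big[O_{j+1}^\top,\;C'^\top C'+C''^\top C''-E^2\big]O_jA_j-\operatorname{tr}A_{j+1}^\top E\,[O_{j+1}^\top,E]\,O_jA_j .$$
The part involving $C''^\top C''$ has mean zero, because this matrix is independent of the other factors and its mean is a multiple of $I$. Since $\|O_{j+1}-I\|\le\psi$, Hölder's inequality bounds the expectation of the rest by $C\psi r\alpha_j\beta_j^3$.

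Substituting into (15), and using $\theta\alpha_j\beta_j^3\le\beta_j^4$ and $\theta\le2$,
$$\operatorname{KL}(\mathbb P_B\|\mathbb P_0)\lesssim\psi\,rn\sum_{j<J}\Big(\frac{\theta^2\alpha_j^2}{J^2}+\theta^2\alpha_j^4+\ell^2\Big).\tag{19}$$

**Step 5: choice of $J$.** It remains to make the sum in (19) of order $\ell$.

If $\theta\ge1-\ell^{1/3}$, let $q=(\theta-1)\vee\ell^{1/3}$ and $J=\lceil1/q\rceil$. By (17), $\alpha_j^2\lesssim\ell/q$. The sum is $O(\ell+\ell^2/q^3)=O(\ell)$.

If $\theta<1-\ell^{1/3}$, let $q=1-\theta^2\ge\ell^{1/3}$ and $J=\lceil(\ell q)^{-1/4}\rceil$. Then $J\ge1/q$ and $\theta^2\eta^4=\ell q$. By (17), $\alpha_j^2\lesssim\theta^{2j}\eta^2+\ell/q$. The sum is at most a constant times
$$\frac{\theta^2\eta^2}{qJ^2}+\frac{\ell}{qJ}+\frac{\theta^2\eta^4}{q}+\frac{J\ell^2}{q^2},$$
and each of these four terms is $O(\ell)$. ∎

### E.2 Proof of the lower bound

**A first bound.** By the Schur–Horn theorem, there is a frame $V_0$ supported on the last $\lceil n/2\rceil$ rows, with equal row norms there. These norms are at most $\sqrt{2r/n}\le\rho$. Take $\delta=\rho\wedge(\sqrt\ell/\theta)$ and
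$$U_B=\delta F_B+\sqrt{1-\delta^2}\,V_0,\qquad B\in\mathcal B.$$
These frames satisfy the coherence constraint and are $\frac\delta2\sin\psi$-separated. Their divergences from the model with $F_0$ in place of $F_B$ are at most $2n\theta^2\delta^2\psi^2r\le2\psi^2rn\ell$.

For small $\psi$, Fano's inequality shows that the risk is at least $c\,(\rho\wedge\sqrt\ell/\theta)$. This proves the theorem if $\theta\ge2$, or if $\rho\wedge\eta\le C_3\sqrt\ell$ for any fixed $C_3$.

**The remaining range.** Let $\theta<2$ and $\rho\wedge\eta>C_3\sqrt\ell$, where $C_3$ is large in terms of $\psi$. Then $\ell\le C_3^{-2}$, so $n$ is large. Put $\delta=\psi(\rho\wedge\eta)$. Draw $B$ uniformly from $\mathcal B$, and then draw $U\sim\pi_B$.

The model of the theorem can be simulated from the GOE observation $H$ together with an independent second copy $D$ of its diagonal, by averaging the two diagonals. As $H$ and $D$ are independent given $U$,
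$$I(B;H,D)\le I(B;H)+I(U;D).$$
By Lemma 6, the first term is $O(\psi rn\ell)$.

To bound the second, compare $D$ with a Gaussian vector of the same conditional covariance and constant mean $\theta(1-\delta^2)r/(n-r)$. Off the support of $F_B$, each $\|V_{i\cdot}\|^2$ is a beta variable with mean $r/(n-r)$ and variance $O(r/n^2)$. On the $2r$ remaining rows, $\mathbb E\|U_{i\cdot}\|^4\lesssim\delta^4+\ell^2$. Since $\theta^2\eta^4\lesssim\ell$,
$$I(U;D)\lesssim\theta^2\big(r+rn\delta^4+rn\ell^2\big)\lesssim\Big(\frac1{\log n}+\psi^4+\ell\Big)rn\ell .$$
Choose $\psi$ small and then $C_3$ large. By Lemma 5 and Fano's inequality, every estimate of $B$ is wrong with probability at least $1/2$.

With probability at least $0.9$, we have $\|V\|_{2,\infty}\le C\sqrt\ell\le\frac\delta8\sin\psi$. On this event, $U$ satisfies the coherence constraint. On the same event, any $\widehat U$ with $d_{2,\infty}(\widehat U,U)<\frac\delta8\sin\psi$ identifies $B$, as the index of the nearest $\delta F_{B'}$.

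So with probability at least $0.4$, the parameter lies in $\Omega(\lambda,\mu,r)$ and the loss is at least $\frac\delta8\sin\psi$. The minimax risk is therefore at least $c\,(\eta\wedge\rho)$. ∎
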